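\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[Non-liftable rigid analytic Calabi--Yau threefolds]{Non-liftable rigid analytic Calabi--Yau threefolds in every odd characteristic}
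\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every odd characteristic we construct simply connected, smooth and proper rigid analytic Calabi--Yau threefolds which do not lift to characteristic zero.
Their third Betti number can be any even number, zero included, and their second Betti number is unbounded. For any given $m$ they can be made to lift modulo $p^m$ and no further.
They are glued from a supersingular K3 surface by means of two involutions whose product has positive entropy.
\end{abstract}

\maketitle

\section{Introduction}
A Calabi--Yau threefold is a smooth, proper and connected threefold $Y$ with trivial canonical bundle and $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$. It is the three-dimensional analogue of a K3 surface, but in characteristic $p>0$ the two behave differently under lifting. Every K3 surface lifts to characteristic zero \cite{deligne}, and only additional structure on it can fail to do so. Examples are the $22$ independent line bundles of a supersingular K3 surface and its automorphisms of Salem degree $22$ \cite{esnault-oguiso,brandhorst}. In dimension three the variety itself may be obstructed:

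\begin{theorem}\cite{hirokado,schroeer,bcco}\label{thm:known}
For $p=2,3,5$ there is a projective Calabi--Yau threefold in characteristic $p$ which has $b_3=0$ and does not lift to characteristic zero.
\end{theorem}

If algebraic spaces are allowed, there are non-liftable examples in finitely many further characteristics \cite{cynk-vanstraten,schoen}. The varieties with trivial canonical bundle found in \cite{achinger-zdanowicz,roessler-schroeer} exist for all large $p$, but their dimension grows with $p$. In the other direction, quasi-$F$-split projective Calabi--Yau threefolds lift in odd characteristic \cite{takamatsu}. This leaves the question whether non-liftability in dimension three is an accident of finitely many primes.

We show that for rigid analytic threefolds it is not. Let $K$ be an algebraically closed field of characteristic $p$, complete for a nontrivial non-archimedean absolute value. By a \emph{test ring} we mean a local ring $R$ with residue field $K$ which is a finite algebra over a ring $W_N(K)$ of truncated Witt vectors, equipped with its natural topology. A \emph{lift} of a smooth rigid space $Y/K$ to $R$ is a smooth adic space over $R$ with reduction $Y$. We call $Y$ \emph{simply connected} if all its finite \'etale covers split, including those of degree divisible by $p$. Betti numbers are $\ell$-adic, for any $\ell\neq p$.

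\begin{theorem}[Main Theorem]\label{thm:main}
Let $p$ be odd, $m\geq 1$ and $g\geq 0$. There are rigid analytic Calabi--Yau threefolds $Y/K$ with arbitrarily large $b_2(Y)$ such that
\begin{enumerate}
\item $Y$ is simply connected,
\item $b_3(Y)=2g$,
\item $Y$ lifts to a test ring $R$ if and only if $p^m=0$ in $R$.
\end{enumerate}
In particular, $Y$ has no formal lift to a complete discrete valuation ring of characteristic zero with residue field $K$, however ramified.
\end{theorem}

The case $m=1$, $g=0$ gives, for every odd $p$, infinitely many topological types of simply connected Calabi--Yau threefolds with $b_3=0$ which do not lift modulo $p^2$.

\begin{remark}
These threefolds are not algebraic (Remark \ref{rem:nonalg}). Whether non-liftable \emph{projective} Calabi--Yau threefolds exist for infinitely many $p$ remains open. The theorem shows that a lifting theorem for large $p$ cannot hold for all smooth proper rigid spaces. Our construction does not cover $p=2$, where Theorem \ref{thm:known} provides non-liftable examples.
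\end{remark}

The proof builds a non-liftable structure on a K3 surface $X$ into the threefold itself. We form an infinite chain of annuli over $X$ which degenerate along prescribed curves, and divide it by an infinite dihedral group. A lift of the quotient induces a lift of $X$ together with the curves, and these span a lattice of rank $22$. For the chain to close up, the sum of the curves has to be a difference of anti-invariant classes of two involutions. This is impossible if the involutions preserve a common polarization, and it is the reason why an automorphism of infinite order is needed.

The idea of gluing along a K3 surface by such an automorphism is due to Hashimoto and Sano \cite{hashimoto-sano}. They obtain complex non-K\"ahler Calabi--Yau threefolds with unbounded $b_2$ from a smoothing theorem in characteristic zero. Here the smoothing is written down explicitly, in the manner of Tate and Mumford \cite{mumford}. The final quotient is that of Borcea and Voisin \cite{borcea,voisin}, and its double cover resembles the non-Hamiltonian circle actions of McDuff and Tolman \cite{mcduff,tolman}. To recover $X$ from a lift we use Horikawa's costability argument \cite{horikawa}.

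\section{Preliminaries}
From now on $p$ is odd and $m\geq 1$ is fixed. Let $k=\overline{\FF}_p\subseteq K$, and choose $q\in K$ with $0<|q|<1$. For a variety $V/k$ we write $V^\an$ for the rigid space attached to $V_K$. Generic fibers of formal schemes over $k[[q]]$ are taken over $K$, and those of proper formal schemes are proper \cite{luetkebohmert}. We use Kiehl's finiteness theorem \cite{kiehl} with its standard consequences, and rigid GAGA. For \'etale cohomology with coefficients prime to $p$, including base change, the comparison with algebraic varieties and Poincar\'e duality, we refer to \cite{berkovich,huber}.

Let $E/k$ be a supersingular elliptic curve and $O=\End(E)$. Fix an embedding of the unramified quadratic extension $\ZZ_{p^2}$ of $\ZZ_p$ into $O\otimes\ZZ_p$, and consider the order
\[O_m=O\cap\left(\ZZ_{p^2}+p^{m-1}O\otimes\ZZ_p\right).\]
It has rank $4$. The following is Gross' result on canonical liftings of formal groups, combined with the theorem of Serre and Tate.

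\begin{theorem}\cite[Prop. 3.3]{gross}\label{thm:gross}
There is a lift of $E$ to $W_m(k)$ to which every endomorphism in $O_m$ extends.
\end{theorem}

Let $X$ be the Kummer surface of $A=E\times E$. It is a K3 surface of Picard number $22$. For $\beta\in O$ let $E_\beta\subseteq A$ be the graph of $\beta$, and set $E_\infty=0\times E$. Each of these curves gives an elliptic fibration
\[X\rightarrow (A/E_\beta)/\pm 1\cong \PP^1,\]
whose fiber class we denote by $f_\beta$. It has four singular fibers, all of type $I_0^*$, and their simple components are the $16$ exceptional curves. We have
\[f_\beta=f_0+\deg(\beta)f_\infty+[\beta]\qquad(\beta\in O),\]
where $f_0.f_\infty=2$, the class $[\beta]$ is additive in $\beta$ and orthogonal to $f_0$ and $f_\infty$, and $[\beta]^2=-4\deg\beta$. Set
\[F=\ZZ f_0\oplus\ZZ f_\infty\oplus[O_m],\]
and let $N_m\subseteq \NS(X)$ be the orthogonal sum of $F$ and the lattice spanned by the exceptional curves. It has rank $22$.

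The map $(x,y)\mapsto(x,-y)$ induces an involution $\theta_0$ of $X$. Choose $\alpha\in O_m\setminus\ZZ$, and let $\theta_1$ be the conjugate of $\theta_0$ by the automorphism induced by
\[(x,y)\mapsto (x+y,\ \alpha(x+y)+y).\]
Both involutions act as $-1$ on a nonzero $2$-form $\omega$, and the fixed locus of each consists of $8$ disjoint smooth rational curves. They preserve every exceptional curve. Their invariant subspaces in $F\otimes\QQ$ are the planes $\langle f_0,f_\infty\rangle$ and $\langle f_\alpha,f_{\alpha+1}\rangle$. So each has an invariant lattice of rank $18$ and an anti-invariant lattice of rank $4$ in $\NS(X)$.

\begin{lemma}\label{lem:curves}
Let $g\geq 0$. For arbitrarily large $n$ there are smooth connected curves $C_1,\dots,C_n$ on $X$, not necessarily distinct, and line bundles $B_0,B_1$ such that
\begin{enumerate}
\item $C_1+\dots+C_n=(B_1-\theta_1^*B_1)-(B_0-\theta_0^*B_0)$ in $\Pic(X)$,
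\item the genera of the $C_j$ add up to $g$,
\item the lattice spanned by the $C_j$ contains $N_m$,
\item $X$ lifts to $W_m(k)$ together with $\theta_0,\theta_1,B_0,B_1$ and all the $C_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\alpha$ and $\alpha+1$ are linearly independent over $\QQ$, the two invariant planes in $F\otimes\QQ$ meet in $0$. Taking orthogonal complements, we see that
\[F'=(1-\theta_0^*)F+(1-\theta_1^*)F\]
spans $F\otimes\QQ$. Let $\beta_1,\dots,\beta_4$ be a basis of $O_m$, and let $D$ be the sum of the $24$ singular fibers of the fibrations $f_0,f_\infty,f_{\beta_1},\dots,f_{\beta_4}$. Its class lies in $F$, so $rD\in F'$ for all sufficiently divisible $r>g$. In $rD$ replace $g$ copies of one singular fiber by smooth fibers of the same fibration. Let the $C_j$ be the components of the resulting divisor, repeated according to their multiplicities. Then $n=144r-5g$, and (1)--(3) hold with suitable $B_0,B_1\in F$. All the data are built from endomorphisms in $O_m$ and from the \'etale group scheme $A[2]$, so (4) follows from Theorem \ref{thm:gross}.
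\end{proof}

The proof shows that $\theta_1\theta_0$ has positive entropy. Indeed, a class in $F\otimes\QQ$ fixed by it is anti-invariant under both involutions, so it is zero or has negative square.

The next lemma is the source of the obstruction. The argument is a standard one, going back to Deligne and Ogus \cite{deligne,ogus}.

\begin{lemma}\label{lem:obstruction}
If $X_K$ lifts to a test ring $R$, as a scheme, together with all line bundles in $N_m$, then $p^m=0$ in $R$.
\end{lemma}
\begin{proof}
Write $W=W(K)$. By \cite[sect. 1]{deligne} the universal deformation ring of $X_K$ is $W[[t_1,\dots,t_{20}]]$, and the locus where the line bundles extend is given by a quotient $S$ of this ring. The tangent space of $S/p$ is the annihilator in $H^1(X_K,T_{X_K})$ of their Chern classes in $H^1(X_K,\Omega^1)$. The exceptional curves, $f_0$, $f_\infty$ and $[\ZZ_{p^2}]$ span a unimodular sublattice of rank $20$ in $N_m\otimes\ZZ_p$. Hence the Chern classes span $H^1(X_K,\Omega^1)$, the tangent space is zero, and $S$ is a quotient of $W$.

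Suppose that $p^m\neq 0$ in $S$. Then there is a lift $X'$ to $W_{m+1}(K)$ on which the line bundles extend. Let $H=H^2_{\mathrm{cris}}(X_K/W)$. The image of $N_m$ in $H/p^{m+1}=H^2_{\mathrm{dR}}(X')$ lies in the first step of the Hodge filtration, so we get a surjection
\[H/(N_m\otimes W)\rightarrow H^2(X',\cO_{X'})\cong W/p^{m+1}.\]
On the other hand, $H$ is unimodular and the discriminant of $N_1\otimes\ZZ_p$ is $p^2$ times a unit. Thus $pH\subseteq N_1\otimes W$, and therefore $p^mH\subseteq N_m\otimes W$. This is a contradiction.
\end{proof}

\section{Construction of the threefolds}
Fix data as in Lemma \ref{lem:curves}. The reflections $j\mapsto 1-j$ and $j\mapsto 2n+1-j$ generate a group which acts freely on $\ZZ$ with fundamental domain $\{1,\dots,n\}$. So the curves extend uniquely to a sequence $(C_j)_{j\in\ZZ}$ with
\[C_{1-j}=\theta_0(C_j),\qquad C_{2n+1-j}=\theta_1(C_j).\]
Define line bundles $L_j$, $j\in\ZZ$, by
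\[L_0=B_0\otimes\theta_0^*B_0^{-1},\qquad L_j=L_{j-1}(C_j),\]
and fix an isomorphism $L_n\cong B_1\otimes\theta_1^*B_1^{-1}$. The canonical isomorphisms $\theta_0^*L_0\cong L_0^{-1}$ and $\theta_1^*L_n\cong L_n^{-1}$ induce
\begin{equation}\label{eq:sym}
\theta_0^*L_j\cong L_{-j}^{-1},\qquad \theta_1^*L_j\cong L_{2n-j}^{-1}\qquad(j\in\ZZ).
\end{equation}
None of $L_0,\dots,L_n$ is numerically trivial. Indeed, $L_1,\dots,L_n$ have positive degree for a $\theta_0$-invariant polarization, and $L_0$ has negative degree for a $\theta_1$-invariant one.

Let $u_j$ and $v_j$ be local generators of $L_{j-1}$ and $L_j^{-1}$. The image $s_j$ of $u_j\otimes v_j$ in $\cO_X(-C_j)\subseteq\cO_X$ is a local equation of $C_j$. The algebras
\[\cO_X[[q]][u_j,v_j]/(u_jv_j-q\,s_j)\]
glue over $X$. Let $\fZ_j$ be the $q$-adic completion of their relative spectrum. It is flat over $k[[q]]$. Let $\fT_j$ be the formal torus bundle over $k[[q]]$ attached to the $\GG_m$-torsor $\Spec_X\bigoplus_{i\in\ZZ}L_j^{i}$. The open subsets of $\fZ_j$ on which $u_j$, respectively $v_j$, is invertible are disjoint, and they are equal to $\fT_{j-1}$, respectively $\fT_j$. Gluing $\fZ_j$ to $\fZ_{j+1}$ along $\fT_j$, that is, by $u_{j+1}=1/v_j$, we get a formal scheme
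\[\widetilde{\fM}=\bigcup_{j\in\ZZ}\fZ_j\]
with a projection $\pi$ to $X$. Its special fiber is an infinite chain of $\PP^1$-bundles over $X$, each meeting the next along a section.

The isomorphisms \eqref{eq:sym} define automorphisms $a$ and $b$ of $\widetilde{\fM}$ covering $\theta_0$ and $\theta_1$. They send $\fZ_j$ to $\fZ_{1-j}$ and $\fZ_{2n+1-j}$, respectively, and interchange the coordinates $u$ and $v$. A point of $\fT_0$ is a pair $(x,\psi)$, where $\psi$ is an isomorphism between the fibers of $B_0$ at $x$ and $\theta_0x$, and
\begin{equation}\label{eq:inv}
a(x,\psi)=(\theta_0x,\psi^{-1}).
\end{equation}
The same holds for $b$ on $\fT_n$. Hence $a$ and $b$ are involutions. They generate an infinite dihedral group $\Gamma$, and we identify its subgroup $\langle ba\rangle$ with $\ZZ$. Since $ba$ shifts the index $j$ by $2n$, the quotient $\fM=\widetilde{\fM}/\ZZ$ is obtained by gluing $2n$ charts in a cycle. Its special fiber is a cycle of $\PP^1$-bundles over $X$, so $\fM$ is proper.

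We write $Z_j$, $T_j$, $\widetilde M$ and $M$ for the generic fibers, and $\tau$ for the involution of $M$ induced by both $a$ and $b$.

\begin{lemma}\label{lem:M}
The threefold $M$ is smooth and has a nowhere vanishing $\tau$-invariant $3$-form. The fixed locus of $\tau$ consists of $32$ disjoint smooth rational curves.
\end{lemma}
\begin{proof}
Away from the curve $u_j=v_j=0$ the map $Z_j\rightarrow X^\an$ is smooth. Along this curve choose local coordinates $s_j,y$ on $X$. Then $s_j=u_jv_j/q$, so $u_j,v_j,y$ are local coordinates on $Z_j$. The form
\[\omega\wedge\frac{du_j}{u_j}=-\omega\wedge\frac{dv_j}{v_j}\]
does not depend on the choice of generators and is compatible with the gluing. It is a generator wherever $\pi$ is smooth, and along $u_j=v_j=0$ it is a unit times $du_j\wedge dv_j\wedge dy$. It is invariant because $a$ and $b$ change the signs of both factors.

A fixed point of $\tau$ lies in $T_0$ or $T_n$. By \eqref{eq:inv} the fixed points in $T_0$ are the pairs $(x,\pm1)$ with $\theta_0x=x$. They form $16$ rational curves, and so do the fixed points in $T_n$.
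\end{proof}

Let $M^\sharp\rightarrow M$ be the blow-up of the $32$ curves, let $\widetilde M^\sharp=\widetilde M\times_MM^\sharp$, and set
\[Y=M^\sharp/\tau.\]
The quotient exists as a rigid space. Indeed, the neighborhood $|q|<|u_1|<|q|^{-1}$ of $T_0$ is an open subset of an algebraic $\GG_m$-torsor over $X$, on which $\tau$ is the algebraic involution \eqref{eq:inv}. The same is true near $T_n$, and the rest of $M$ consists of two pieces which $\tau$ interchanges. Since the fixed locus of $\tau$ on $M^\sharp$ is the exceptional divisor, $Y$ is smooth and proper.

Let $\ZZ$ act on $X$ through $\theta_1\theta_0$, so that $\pi$ is equivariant. We write $H^i_\ZZ$ for equivariant cohomology. On $\widetilde M^\sharp$ this is just cohomology on $M^\sharp$.

\begin{lemma}\label{lem:coherent}
For every $\ZZ$-equivariant vector bundle $\cF$ on $X$ and every $i$, the map
\[\pi^*\colon H^i_\ZZ(X^\an,\cF)\rightarrow H^i_\ZZ(\widetilde M^\sharp,\pi^*\cF)\]
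is an isomorphism.
\end{lemma}
\begin{proof}
Blowing up smooth curves does not change the cohomology of a vector bundle, so we may replace $\widetilde M^\sharp$ by $\widetilde M$. Then the map arises by base change to $K$ from a morphism
\[R\Gamma_\ZZ(X,\cF)\otimes_kk[[q]]\rightarrow R\Gamma_\ZZ(\widetilde{\fM},\pi^*\cF).\]
As $\fM$ is proper, both sides have bounded and finitely generated cohomology. By Nakayama's lemma it suffices to work modulo $q$, that is, on the chain of $\PP^1$-bundles $\widetilde{\fM}_0$. The normalization sequence identifies $R\Gamma(\widetilde{\fM}_0,\pi^*\cF)$ with the fiber of
\[\prod_{j\in\ZZ}R\Gamma(X,\cF)\rightarrow\prod_{j\in\ZZ}R\Gamma(X,\cF),\qquad(\xi_j)\mapsto(\xi_j-\xi_{j-1}).\]
This fiber is the diagonal copy of $R\Gamma(X,\cF)$. Now take $\ZZ$-cohomology.
\end{proof}

\begin{corollary}\label{coro:cy}
$Y$ is a Calabi--Yau threefold.
\end{corollary}
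\begin{proof}
The pullback of the $3$-form to $M^\sharp$ has simple zeros along the exceptional divisor and no others. This divisor is the ramification divisor of $M^\sharp\rightarrow Y$, so the form descends to a nowhere vanishing form on $Y$.

By Lemma \ref{lem:coherent}, the groups $H^i(M^\sharp,\cO)$ for $i=0,1,2$ are $K$, $H^1(\ZZ,K)$ and $H^2(X^\an,\cO)$. The involution $\tau$ acts as $-1$ on the last two, since $a$ conjugates $ba$ to its inverse and $\theta_0^*\omega=-\omega$. Taking invariants, we see that $Y$ is connected and $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$.
\end{proof}

\section{Proof of the main theorem}
Annuli in characteristic $p$ have many wild covers, so the fundamental group cannot be read off from the special fiber. We use a torus action instead.

\begin{lemma}\label{lem:pi1}
Every finite \'etale cover of $M^\sharp$ splits over $\widetilde M^\sharp$, and $Y$ is simply connected.
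\end{lemma}
\begin{proof}
The group $G=\GG_m^\an$ acts on $\widetilde M$ over $X^\an$ by scaling all the $u_j$. Explicitly, for $|q|\leq|\lambda|\leq1$ the point $(u_j,v_j)$ of $Z_j$ is sent to
\[(\lambda u_j,\ v_j/\lambda)\in Z_j\ \text{ if }|v_j|\leq|\lambda|,\qquad(\lambda/v_j,\ qs_{j+1}v_j/\lambda)\in Z_{j+1}\ \text{ if }|v_j|\geq|\lambda|.\]
The inverse is given by the symmetric formula, and the other elements of $G$ act by composition. The action commutes with $ba$, so it descends to $M$. It has fixed points, namely those with $u_j=v_j=0$.

Let $M'\rightarrow M$ be a finite \'etale cover. We claim that the action lifts to $M'$. Let $I\rightarrow G\times M$ be the finite \'etale cover of isomorphisms between the pullbacks of $M'$ along the projection and along the action. The map $I\rightarrow G$ is smooth and proper, so its Stein factorization is finite \'etale over $G$. The connected components of the fibers $I_\lambda$ which have degree one over $M$ form an open and closed part $G'$ of this factorization. It parametrizes the pairs of an element $\lambda\in G$ and a lift of $\lambda$ to $M'$.

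Let $z\in M$ be a fixed point. As $M$ is connected, a lift of $\lambda$ is determined by the permutation it induces on the fiber $M'_z$. This permutation is locally constant on $G'$. So the connected component of the identity of $G'$ maps isomorphically onto $G$. This gives a morphism $G\times M'\rightarrow M'$, which is an action because $G\times G$ is connected.

For $j\geq 1$ we have $u_1=q^{j-1}s_1\cdots s_{j-1}u_j$ on $Z_j$. The coordinate $u_1$ identifies the locus in $Z_j$ where this product is nonzero with the subset
\[|q^js_1\cdots s_j|\leq|u_1|\leq|q^{j-1}s_1\cdots s_{j-1}|\]
of the $G$-torsor $P\rightarrow X^\an$ attached to $L_0$. The analogous statement holds for $1/u_1$ and $j\leq0$. These subsets cover $P$. Hence $P$ embeds equivariantly into $\widetilde M$ as the complement of a nowhere dense analytic subset.

The pullback of $M'$ to $P$ is $G$-equivariant, so it descends to $X^\an$. It splits by GAGA, since K3 surfaces are simply connected. A smooth connected rigid space stays connected when a nowhere dense analytic subset is removed. Therefore $M'$ splits over $\widetilde M$. Every finite \'etale cover of $M^\sharp$ comes from $M$, because the fibers of the blow-up are points or projective lines. This proves the first assertion.

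Now let $Y'\rightarrow Y$ be a finite \'etale cover. Its pullback to the connected space $\widetilde M^\sharp$ is $\widetilde M^\sharp\times\Sigma$ for a finite $\Gamma$-set $\Sigma$. An element of $\Gamma$ with a fixed point in $\widetilde M^\sharp$ acts trivially on the fiber over this point, hence on $\Sigma$. Both generators $a$ and $b$ have fixed points, so $Y'$ splits.
\end{proof}

\begin{remark}\label{rem:nonalg}
The lemma gives $b_1(M^\sharp)=1$. Since the first Betti number of a smooth proper variety is even, the finite cover $M^\sharp$ of $Y$ is not algebraic, and neither is $Y$.
\end{remark}

\begin{lemma}\label{lem:betti}
We have $b_2(Y)=n+47$ and $b_3(Y)=2g$.
\end{lemma}
\begin{proof}
We use $\QQ_\ell$-coefficients and omit Tate twists. Set $V=H^2(X)=\NS(X)\otimes\QQ_\ell$, and let $V_i\subseteq V$ be the $18$-dimensional invariant subspace of $\theta_i$.

For $0\leq j\leq n$ the class $L_j\in V$ is nonzero. By the Gysin sequence the nonzero cohomology groups of $T_j$ are
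\[H^0=\QQ_\ell,\qquad H^2=V/\QQ_\ell L_j,\qquad H^3=L_j^\perp,\qquad H^5=\QQ_\ell.\]
In particular $\chi(T_j)=0$. On $T_0$ the involution $\tau$ acts on these groups as $1$, $\theta_0^*$, $-\theta_0^*$ and $-1$. So its $(-1)$-eigenspace $H^*(T_0)^-$ has Euler characteristic $3-18-1=-16$. The same holds for $T_n$.

The geometric fibers of $\pi\colon Z_j\rightarrow X^\an$ are closed annuli outside $C_j$, and unions of two closed discs meeting in a point over $C_j$. Hence $\pi_*\QQ_\ell=\QQ_\ell$ and $R^i\pi_*\QQ_\ell=0$ for $i\geq2$. The sheaf $R^1\pi_*\QQ_\ell$ is the extension by zero of the constant sheaf on the complement of $C_j$, a generator being the Kummer class of $u_j$. Since $C_j$ is connected, $H^0_c(X\setminus C_j)=H^1_c(X\setminus C_j)=0$. The Leray spectral sequence gives
\[H^1(Z_j)=0,\qquad H^2(Z_j)=V,\qquad\chi(Z_j)=\chi(C_j).\]
For $Z=Z_1\cup\dots\cup Z_n$ the Mayer--Vietoris sequence now shows that $\chi(Z)=2n-2g$ and
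\[H^2(Z)=\{(x_1,\dots,x_n)\in V^n\mid x_j-x_{j+1}\in\QQ_\ell L_j\text{ for }1\leq j<n\}.\]

We have $M=Z\cup\tau Z$ and $Z\cap\tau Z=T_0\sqcup T_n$. The invariant part of the Mayer--Vietoris sequence of this cover reads
\[\cdots\rightarrow H^i(M)^\tau\rightarrow H^i(Z)\rightarrow H^i(T_0)^-\oplus H^i(T_n)^-\rightarrow\cdots.\]
Thus $H^*(M)^\tau$ has Euler characteristic $2n-2g+32$. Moreover, $H^2(M)^\tau$ is the subspace of $H^2(Z)$ given by $x_1\in V_0\oplus\QQ_\ell L_0$ and $x_n\in V_1\oplus\QQ_\ell L_n$. It is isomorphic to the kernel of
\[V_0\oplus V_1\oplus\QQ_\ell^{n+1}\rightarrow V,\qquad(y_0,y_1,c_0,\dots,c_n)\mapsto y_0+y_1+\sum_{j=0}^n c_jL_j.\]
This map is surjective because the $C_j=L_j-L_{j-1}$ span $V$. So its kernel has dimension $36+(n+1)-22=n+15$.

Finally, $H^*(Y)=H^*(M^\sharp)^\tau$, and each of the $32$ blown-up curves adds one invariant class in degree $2$ and one in degree $4$. We get $b_2(Y)=n+47$ and $\chi(Y)=2n-2g+96$. Since $b_1(Y)=0$ by Lemma \ref{lem:pi1}, Poincar\'e duality gives $b_3(Y)=2+2b_2(Y)-\chi(Y)=2g$.
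\end{proof}

It remains to show that a lift of $Y$ determines a lift of the K3 surface and its curves. A smooth adic space over a test ring is locally \'etale over a polydisc, so the usual obstruction theory for smooth spaces and their morphisms applies.

\begin{theorem}\label{thm:descend}
If $Y$ lifts to a test ring $R$, then $X_K$ lifts to $R$, as a scheme, together with the line bundles $\cO_X(C_1),\dots,\cO_X(C_n)$.
\end{theorem}
\begin{proof}
Let $Y_R$ be a lift. The branch divisor $\Delta\subseteq Y$ of $M^\sharp\rightarrow Y$ is a disjoint union of rational ruled surfaces. Its normal bundle is $\omega_\Delta$ and $H^1(\Delta,\omega_\Delta)=0$, so it lifts to a smooth relative divisor $\Delta_R$. By Corollary \ref{coro:cy} we have $\Pic(Y_R)\cong\Pic(Y)$. Hence the square root of $\cO(\Delta)$ which defines the double cover lifts to a square root of $\cO(\Delta_R)$. We obtain a lift of $M^\sharp$, and with it a $\ZZ$-equivariant lift $\widetilde M^\sharp_R$ of $\widetilde M^\sharp$.

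Next we construct an equivariant lift $X_R$ of $X^\an$ and an equivariant lift
\[\pi_R\colon\widetilde M^\sharp_R\rightarrow X_R\]
of $\pi$, by induction on the length of $R$. Let $R\rightarrow R'$ be a surjection with kernel of length one, and suppose that $X_{R'}$ and $\pi_{R'}$ have been found. The obstruction to extending $X_{R'}$ equivariantly to $R$ lies in $H^2_\ZZ(X^\an,T_X)$. Its pullback to $H^2_\ZZ(\widetilde M^\sharp,\pi^*T_X)$ is the image under $d\pi$ of the obstruction to extending $\widetilde M^\sharp_{R'}$ equivariantly, and the latter is zero. By Lemma \ref{lem:coherent} an extension $X_R$ exists. The obstruction to extending $\pi_{R'}$ equivariantly then lies in $H^1_\ZZ(\widetilde M^\sharp,\pi^*T_X)$. Changing $X_R$ by a class $\xi\in H^1_\ZZ(X^\an,T_X)$ changes this obstruction by $\pm\pi^*\xi$. By the same lemma we can choose $X_R$ so that it vanishes.

The curves are recovered from the critical locus of $\pi_R$, which is defined by the first Fitting ideal of $\Omega^1_{\pi_R}$. Near the curve $u_j=v_j=0$ the blow-up is an isomorphism. There, local lifts of $u_j$ and $v_j$ together with $\pi_R$ embed $\widetilde M^\sharp_R$ locally as a hypersurface $h=0$ in the product of $X_R$ with a bidisc, where $h$ lifts $u_jv_j-qs_j$. The critical locus is cut out by
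\[h,\quad\partial h/\partial u_j,\quad\partial h/\partial v_j.\]
These functions lift the regular sequence $u_jv_j-qs_j,\ v_j,\ u_j$. So this part of the critical locus is flat over $R$, and its reduction is mapped isomorphically onto $C_j$. Therefore $\pi_R$ embeds it in $X_R$ as a relative Cartier divisor lifting $C_j$.

By GAGA the algebraic and the analytic deformations of $X_K$ and of its line bundles have the same tangent and obstruction spaces. So $X_R$ and these line bundles are algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the data of Lemma \ref{lem:curves} with $n$ large. By Corollary \ref{coro:cy} and Lemmas \ref{lem:pi1} and \ref{lem:betti}, $Y$ is a simply connected Calabi--Yau threefold with $b_2=n+47$ and $b_3=2g$. If it lifts to $R$, then $p^m=0$ in $R$ by Theorem \ref{thm:descend}, Lemma \ref{lem:curves} (3) and Lemma \ref{lem:obstruction}.

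Conversely, all the data lift to $W_m(k)$. So does the relation in Lemma \ref{lem:curves} (1), because $H^1(X,\cO_X)=0$. The fixed loci of the lifted involutions are smooth over $W_m(k)$, since $p$ is odd. We can therefore carry out the construction of Section 3 over $W_m(k)[[q]]$ and pass to $W_m(K)$ by sending $q$ to its Teichm\"uller representative. The result is a lift of $Y$ to $W_m(K)$, and by base change to every test ring in which $p^m=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{achinger-zdanowicz}
P.~Achinger and M.~Zdanowicz, \emph{Non-liftable Calabi--Yau varieties in characteristic $p\geq5$}, preprint (2017).

\bibitem{berkovich}
V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{78} (1993), 5--161.

\bibitem{borcea}
C.~Borcea, \emph{K3 surfaces with involution and mirror pairs of Calabi--Yau manifolds}, in: Mirror symmetry II, 717--743, Amer. Math. Soc., Providence, RI (1997).

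\bibitem{brandhorst}
S.~Brandhorst, \emph{Automorphisms of Salem degree 22 on supersingular K3 surfaces of higher Artin invariant}, arXiv preprint (2016).

\bibitem{bcco}
D.~Burek, T.~Chmiel, S.~Cynk, and M.~Oczko, \emph{A projective Calabi--Yau threefold in characteristic 5 non-liftable to characteristic 0}, arXiv:2611.15943 (2026).

\bibitem{cynk-vanstraten}
S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau threefolds}, Manuscripta Math. \textbf{130} (2009), 233--249.

\bibitem{deligne}
P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in: Surfaces alg\'ebriques, Vol.~868 of Lecture Notes in Math., 58--79, Springer, Berlin (1981).

\bibitem{esnault-oguiso}
H.~Esnault and K.~Oguiso, \emph{Non-liftability of automorphism groups of a K3 surface in positive characteristic}, Math. Ann. \textbf{363} (2015), 1187--1206.

\bibitem{gross}
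B.~H. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986), 321--326.

\bibitem{hashimoto-sano}
K.~Hashimoto and T.~Sano, \emph{Examples of non-K\"ahler Calabi--Yau 3-folds with arbitrarily large $b_2$}, Geom. Topol. \textbf{27} (2023), 131--152.

\bibitem{hirokado}
M.~Hirokado, \emph{A non-liftable Calabi--Yau threefold in characteristic 3}, Tohoku Math. J. \textbf{51} (1999), 479--487.

\bibitem{horikawa}
E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976), 275--282.

\bibitem{huber}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, Braunschweig (1996).

\bibitem{kiehl}
R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem{luetkebohmert}
W.~L\"utkebohmert, \emph{Formal-algebraic and rigid-analytic geometry}, Math. Ann. \textbf{286} (1990), 341--371.

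\bibitem{mcduff}
D.~McDuff, \emph{The moment map for circle actions on symplectic manifolds}, J. Geom. Phys. \textbf{5} (1988), 149--160.

\bibitem{mumford}
D.~Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. \textbf{24} (1972), 239--272.

\bibitem{ogus}
A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem{roessler-schroeer}
D.~R\"ossler and S.~Schr\"oer, \emph{Moret-Bailly families and non-liftable schemes}, Algebr. Geom. \textbf{9} (2022), 93--121.

\bibitem{schoen}
C.~Schoen, \emph{Desingularized fiber products of semi-stable elliptic surfaces with vanishing third Betti number}, Compos. Math. \textbf{145} (2009), 89--111.

\bibitem{schroeer}
S.~Schr\"oer, \emph{Some Calabi--Yau threefolds with obstructed deformations over the Witt vectors}, Compos. Math. \textbf{140} (2004), 1579--1592.

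\bibitem{takamatsu}
T.~Takamatsu, \emph{On the Witt liftability of quasi-$F$-split Calabi--Yau varieties}, arXiv:2610.38427 (2026).

\bibitem{tolman}
S.~Tolman, \emph{Non-Hamiltonian actions with isolated fixed points}, Invent. Math. \textbf{210} (2017), 877--910.

\bibitem{voisin}
C.~Voisin, \emph{Miroirs et involutions sur les surfaces K3}, Ast\'erisque \textbf{218} (1993), 273--323.

\end{thebibliography}

\end{document}
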